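\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[shortlabels]{enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\SetCommentSty{textrm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cl}{cl}

\title{Testing the Sumset Property in the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Nadimpalli, Randolph, Servedio and Zamir (2024) showed that $\Omega(2^{n/2})$ queries are needed to test whether a set $S\subseteq\F_2^n$ has the form $A+A$, and that about this many suffice to refute a randomly perturbed input. For worst-case inputs, their work left a gap between $2^{n/2}$ and the trivial bound $2^n$. We prove that the query complexity with one-sided error is $\Theta(2^n/n)$ for every sufficiently small constant distance $\eps$. The upper bound is attained by a tester that queries uniformly random points. We also prove that two-sided error does not give a smaller exponent: for every $c<1$ there is a constant $\eps>0$ for which every tester needs at least $2^{cn}$ queries. Our main tool is a container lemma for sumsets.
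\end{abstract}

\section{Introduction}

Property testing asks how much of an object must be read to tell whether it has a given structure or is far from having it. This paper treats that question for sumsets. Write $G=\F_2^n$ and $N=2^n$. A set $S\subseteq G$ is a \emph{sumset} if $S=A+A=\{a+a':a,a'\in A\}$ for some $A\subseteq G$. It is \emph{$\eps$-far} from being a sumset if $|S\triangle(A+A)|\ge\eps N$ for every $A\subseteq G$.

An \emph{$\eps$-tester} is a randomized algorithm that makes membership queries to $S$. It accepts each sumset with probability at least $2/3$, and rejects each $\eps$-far set with probability at least $2/3$. It has \emph{one-sided error} if it never rejects a sumset. Such a tester can reject only when its answers certify that $S$ is not a sumset. We measure the number of queries and place no restriction on the running time.

The question of which sets are sumsets has been studied from several directions. Alon \cite{Alon} showed that all sufficiently large subsets of a prime field are sumsets, Alon and Zamir \cite{AZ} counted the sumsets in $\F_2^n$ asymptotically, and Abboud, Fischer, Safier and Wallheimer \cite{AFSW} proved that recognizing sumsets exactly is NP-complete. The testing problem was introduced by Chen, Nadimpalli, Randolph, Servedio and Zamir \cite{CNRSZ}. They proved a lower bound of $\Omega(2^{n/2})$ queries for a constant $\eps$, by a reduction from testing whether one set is a shift of another. They also gave a nearly matching result in a smoothed model: if every membership bit of an arbitrary set is flipped independently with a small constant probability, then $2^{n/2}\operatorname{poly}(n)$ queries suffice to certify that the result is not a sumset.

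This leaves open whether $2^{n/2}$ is also the right answer for worst-case inputs. To our knowledge, no larger lower bound was known, and neither was any tester with $o(2^n)$ queries.

\subsection{Our Results}

Our first result is a sublinear tester.

\begin{restatable}{theorem}{upperBound}\label{thm:upper}
For every $0<\eps<1$, the sumset property has a non-adaptive $\eps$-tester with one-sided error that makes $O\!\left(\frac{\log(2/\eps)}{\eps}\cdot\frac{2^n}{n}\right)$ queries.
\end{restatable}

The saving of a factor $n$ is the best possible.

\begin{restatable}{theorem}{oneSided}\label{thm:one}
For $\eps\le 1/12800$, every $\eps$-tester for the sumset property with one-sided error, adaptive or not, makes $\Omega(2^n/n)$ queries.
\end{restatable}

Thus the one-sided query complexity is $\Theta(2^n/n)$ for every fixed $\eps\le1/12800$. The proofs also show that $\Theta(2^n/n)$ is the worst-case size of a smallest certificate for an $\eps$-far set, in contrast with the smoothed bound of \cite{CNRSZ}. Our last result applies to all testers.

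\begin{restatable}{theorem}{twoSided}\label{thm:two}
Let $n$ be sufficiently large, let $k$ be an integer with $2\le k\le n/100$, and let $\eps\le2^{-30k}$. Every $\eps$-tester for the sumset property, even an adaptive one with two-sided error, makes at least $2^{\frac{k}{k+1}n-40k}$ queries.
\end{restatable}

The case $k=2$ already gives $\Omega(2^{2n/3})$ for a constant $\eps$, so the bound of \cite{CNRSZ} is not tight. Larger $k$ rule out a bound of the form $f(\eps)\,2^{cn}$ for every function $f$ and every $c<1$.

One gap remains. For two-sided error and a single small fixed $\eps$, our bounds are $2^{(1-O(1/\log(1/\eps)))n}$ and $O(2^n/n)$. We do not know whether the exponent equals $1$ for some fixed $\eps$ or only tends to $1$ as $\eps\to0$.

\subsection{Overview of Techniques}

The tester of Theorem~\ref{thm:upper} queries a random set of points and accepts exactly when some sumset agrees with the answers. The work lies in showing that, for a far input, no sumset is likely to agree. We call the points of $S$ \emph{ones} and the other points \emph{zeros}.

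\subsubsection{The Container Method}

The container method \cite{KW,BMS,ST} assigns to each independent set a small subset, its \emph{fingerprint}, which determines a superset, its \emph{container}. A union bound over fingerprints can then replace a union bound over independent sets. Blais and Seth \cite{BS1,BS2} brought the method to property testing, and Carenini, Seth and Yoshida \cite{CSY} recently used it to characterize one-sided testability of dense graph properties. It is relevant here because $A+A\subseteq S$ says that $A$ is independent in the Cayley graph generated by the zeros.

\subsubsection{Overview of the Grigorescu--Nasa--Seth Approach}

We adapt two ideas from the analysis by Grigorescu, Nasa and Seth \cite{GNS} of the independent set tester for hypergraphs, which builds on \cite{BS1,BS2}. First, their greedy procedure ranks a vertex by a \emph{local} degree, measured inside a small subhypergraph instead of the whole container. Second, they prove that the procedure succeeds by a reconstruction argument. If no step gives a useful container, then the estimates from all the steps add up, through a harmonic sum, to a solution that contradicts the distance assumption. Their container lemma does not apply to sumsets, and we prove the one we need from scratch.

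\subsubsection{First Challenge with Adapting to the Sumset Problem}

A sumset must cover the ones as well as avoid the zeros. A container for $A$ helps only with the second requirement, since it may have a much larger sumset than $A$. We deal with this by using an algebraic fingerprint, which we call a \emph{seed}. Every $A$ has a seed $X$ of at most $2N^{0.92}$ points with $A+A=A+X$. Moreover, $X$ determines a container for $A$ such that \emph{every} set $B$ between $X$ and the container has $B+B$ nearly equal to $B+X$. Once the seed is fixed, the question becomes whether $S$ is a union of permitted translates of $X$. The existence of such an $X$ is due to Ellenberg \cite{Ell}, using the method of Croot, Lev and Pach \cite{CLP}. We use a version of that argument that holds uniformly over the container.

\subsubsection{Second Challenge with Adapting to the Sumset Problem}

To rule out a seed, the sample must contain a one, together with a zero in every permitted translate through it. A point may lie in many translates, and a translate may contain very few zeros, so this event can be too unlikely.

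We therefore extend the seed greedily, measuring each translate only inside the set of points not yet covered. We add a translate if it covers few new zeros compared with the number of new ones. This ratio rule is in the spirit of greedy set cover \cite{Chv} and of Seth's containers for sparse subgraphs \cite{Seth}. If the procedure could continue until almost all ones were covered, a harmonic sum would show that $S$ is close to a sumset. So it stops earlier, at a point where every translate has many zeros relative to its ones. At sampling rate about $1/n$, a typical uncovered one then rules out the seed with probability $N^{-0.02}/n$. We find enough disjoint events of this kind to pay for a union bound over seeds, much as in the sample-based testers of Fischer, Lachish and Vasudev \cite{FLV}.

\subsubsection{The Lower Bounds}

Both lower bounds use one family of random sets, which a fingerprint argument shows to be far from sumsets. For one-sided error, we show that any $O(N/n)$ of their zeros can be completed to a sumset. For two-sided error, we build sumsets that carry the symbols of random codewords at secret shifts. A tester learns nothing until it reads $k+1$ symbols of the same codeword. Secret shifts come from \cite{CNRSZ}, and the use of codes with large dual distance is familiar from \cite{BHR}.

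\section{New Container Lemma}\label{sec:container}

Throughout this section, $n$ is larger than an absolute constant and $1/n\le\eps<1$. Set
\[
r=\lfloor n/3\rfloor,\qquad D=\sum_{j\le r}\binom nj,\qquad m=n^2,\qquad \Lambda=1+\ln(8/\eps).
\]
The binary entropy of $1/3$ is less than $0.92$, so $D\le N^{0.92}$. We will also use the estimate $\sum_{j\le t}\binom aj\le(ea/t)^t$ for $0<t\le a$.

\subsection{The Container Method}

For $x\in G$, let $\phi(x)\in\F_2^D$ list the values at $x$ of all multilinear monomials of degree at most $r$. The \emph{closure} of $X\subseteq G$ is
\[
\cl(X)=\{b\in G:\phi(b)\in\operatorname{span}\phi(X)\}.
\]
This is the finite-degree Zariski closure studied by Nie and Wang \cite{NW}.

\begin{proposition}[Closure Bound]\label{prop:closure}
If $X\subseteq B\subseteq\cl(X)$, then $|(B+B)\setminus(B+X)|\le D$.
\end{proposition}

\begin{proof}
Let $\mathcal P$ be the space of multilinear polynomials over $\F_2$ of degree at most $2r+1$. Since $n\le3r+2$, its codimension in the space of all functions $G\to\F_2$ is $\sum_{j\le n-2r-2}\binom nj\le D$.

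We claim that if $f\in\mathcal P$ vanishes on $B+X$, then it vanishes on $B+B$. For each $b\in B$ choose $X_b\subseteq X$ with $\phi(b)=\sum_{x\in X_b}\phi(x)$. Every monomial of degree at most $r$ then sums to zero over the list consisting of $b$ and the elements of $X_b$. In the expansion of $f(v+v')$, each monomial has degree at most $r$ in $v$ or degree at most $r$ in $v'$. Summing over $v$ in the list of $b$ and $v'$ in the list of $b'$ therefore gives
\[
f(b+b')+\sum_{x\in X_b}f(x+b')+\sum_{x'\in X_{b'}}f(b+x')+\sum_{x\in X_b}\sum_{x'\in X_{b'}}f(x+x')=0.
\]
As $X\subseteq B$, all three sums evaluate $f$ only on $B+X$. Hence $f(b+b')=0$, which proves the claim.

It follows that $\mathcal P$ contains no nonzero function supported on $(B+B)\setminus(B+X)$. The size of this set is thus at most the codimension of $\mathcal P$.
\end{proof}

A \emph{seed} is a subset of $G$ with at most $2D$ elements. It is a \emph{seed of $A$} if, in addition, $X\subseteq A\subseteq\cl(X)$ and $A+A=A+X$.

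\begin{proposition}[Existence of Seeds]\label{prop:seed}
Every $A\subseteq G$ has a seed.
\end{proposition}

\begin{proof}
Choose $X\subseteq A$ so that $\phi(X)$ is a basis of $\operatorname{span}\phi(A)$. Then $|X|\le D$ and $A\subseteq\cl(X)$. By Proposition~\ref{prop:closure}, at most $D$ elements of $A+A$ lie outside $A+X$. Write each of them as $a+a'$ with $a,a'\in A$, and add $a'$ to $X$.
\end{proof}

Now fix the input $S$ and a set $Z\subseteq G\setminus S$, which will be the set of zeros seen in a first sample. The \emph{container} of a seed $X$ is
\[
C(X,Z)=\{b\in\cl(X):(b+X)\cap Z=\emptyset\}.
\]
If $X$ is a seed of $A$ and $A+A$ avoids $Z$, then
\begin{equation}\label{eq:contain}
X\subseteq A\subseteq C(X,Z).
\end{equation}
Call $Z$ \emph{representative} if all sets $X\subseteq F\subseteq G$ with $|F|\le2N/m$ and $(F+X)\cap Z=\emptyset$ satisfy $|(F+X)\setminus S|\le\eps N/8$. A $p$-random subset of $G$ is one that includes each point independently with probability $p$.

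\begin{proposition}[Representative Samples]\label{prop:rep}
If $R$ is a $p$-random subset of $G$ and $p\ge8/(\eps n)$, then $R\setminus S$ is representative with probability $1-o(1)$.
\end{proposition}

\begin{proof}
Put $t=2N/m$. There are at most $2^t(eN/t)^t=(em)^t$ pairs $X\subseteq F$ with $|F|\le t$. If $F+X$ contains more than $\eps N/8$ zeros, then $R$ misses all of them with probability at most $e^{-p\eps N/8}\le e^{-N/n}$. The failure probability is therefore at most $\exp(2N\ln(en^2)/n^2-N/n)=o(1)$.
\end{proof}

For $U\subseteq G$ and $b\in G$, define the \emph{local degrees} of $b$, with respect to a given seed $X$, by
\[
g_U(b)=|(b+X)\cap U\cap S|,\qquad w_U(b)=|((b+X)\cap U)\setminus S|.
\]
They count the ones and the zeros of the translate $b+X$ inside $U$. Algorithm~\ref{alg:main} extends a seed to a larger fingerprint in two loops. The first makes all local degrees small. The second removes translates that cover ones at a low cost in zeros. Ties are broken by a fixed ordering of $G$.

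\begin{algorithm}[t]
\caption{Fingerprint Generator for Sumsets}\label{alg:main}
\KwIn{Sets $S\subseteq G$ and $Z\subseteq G\setminus S$, and a seed $X$ with $X\subseteq C:=C(X,Z)$}
$F\leftarrow X$\;
\While{some $b\in C$ has $|(b+X)\setminus(F+X)|>m$}{
  $F\leftarrow F\cup\{b\}$\;
}
$F_0\leftarrow F$\;
\tcp{Set aside the uncovered points that lie in many translates}
$Y\leftarrow\{s\notin F_0+X: s\in b+X\text{ for more than }8m/\eps\text{ values }b\in C\}$\;
$U_0\leftarrow G\setminus((F_0+X)\cup Y)$ and $t\leftarrow0$\;
\While{$|U_t\cap S|>\eps N/8$ and some $b\in C$ has $g_{U_t}(b)>0$ and $w_{U_t}(b)\le\frac{\eps N}{8\Lambda}\cdot\frac{g_{U_t}(b)}{|U_t\cap S|}$}{
  $F_{t+1}\leftarrow F_t\cup\{b\}$ and $U_{t+1}\leftarrow U_t\setminus(b+X)$\;
  $t\leftarrow t+1$\;
}
\KwRet{$F_t$ and $U_t$}
\end{algorithm}

Both loops terminate, since every iteration covers a new point. All the fingerprints satisfy $X\subseteq F_t\subseteq C\subseteq\cl(X)$.

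\begin{proposition}[Local Degree Bound]\label{prop:degree}
In Algorithm~\ref{alg:main}, we have $|(b+X)\cap U_0|\le m$ for every $b\in C$, and $|Y|\le\eps N/8$. If $Z$ is representative, then also $|(F_0+X)\setminus S|\le\eps N/8$.
\end{proposition}

\begin{proof}
When the first loop ends, each $b\in C$ has $|(b+X)\setminus(F_0+X)|\le m$. This gives the first claim. Summing over $b\in C$ gives $|Y|\cdot8m/\eps\le mN$, which is the second.

Each iteration of the first loop adds more than $m$ points to $F+X$, so $|F_0|\le2D+N/m\le2N/m$. Since $F_0\subseteq C$, the set $F_0+X$ avoids $Z$. The last claim now follows from the definition of a representative set.
\end{proof}

\subsection{Proof of the New Container Lemma}

The lemma below describes the state in which the algorithm stops on a far input. It gives a trade-off: the fewer ones remain uncovered, the more zeros each translate must contain for every one that it covers.

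\begin{lemma}[New Container Lemma]\label{lem:container}
Let $S$ be $\eps$-far from being a sumset, let $Z\subseteq G\setminus S$ be representative, and let $X$ be a seed with $X\subseteq C:=C(X,Z)$. There is a set $U\subseteq G$, determined by $S$, $Z$ and $X$, such that, with $u=|U\cap S|$:
\begin{enumerate}[(a)]
\item $u>\eps N/8$;
\item $|(b+X)\cap U|\le m$ for all $b\in C$, and each point of $U$ lies in $b+X$ for at most $8m/\eps$ values $b\in C$;
\item $w_U(b)\ge\frac{\eps N}{8\Lambda u}\,g_U(b)$ for all $b\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_T$ and $U=U_T$ be the output of Algorithm~\ref{alg:main}. Since $U\subseteq U_0$, part (b) follows from Proposition~\ref{prop:degree} and the definition of $Y$. If (a) holds, then (c) follows from the stopping condition of the second loop. So suppose that $u\le\eps N/8$. We show that $F_T+F_T$ is close to $S$.

Write $u_t=|U_t\cap S|$. Iteration $t$ of the second loop removes $u_t-u_{t+1}$ ones from $U_t$, and at most $\frac{\eps N}{8\Lambda}\cdot\frac{u_t-u_{t+1}}{u_t}$ zeros. If $T\ge1$, then $u_{T-1}>\eps N/8$, and so
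\[
\sum_{t=0}^{T-1}\frac{u_t-u_{t+1}}{u_t}
\le1+\sum_{t=0}^{T-2}\ln\frac{u_t}{u_{t+1}}
=1+\ln\frac{u_0}{u_{T-1}}\le\Lambda.
\]
Thus $U_0\setminus U$ contains at most $\eps N/8$ zeros. This is also true when $T=0$.

We count the disagreements between $S$ and $F_T+X$ in four sets that partition $G$.
\begin{itemize}
\item The set $F_0+X$ is contained in $F_T+X$, and it has at most $\eps N/8$ zeros by Proposition~\ref{prop:degree}.
\item The set $Y$ has at most $\eps N/8$ points.
\item The set $U_0\setminus U$ is contained in $F_T+X$, and it has at most $\eps N/8$ zeros.
\item The set $U$ is disjoint from $F_T+X$, and it has $u\le\eps N/8$ ones.
\end{itemize}
Hence $|S\triangle(F_T+X)|\le\eps N/2$. As $X\subseteq F_T\subseteq\cl(X)$, Proposition~\ref{prop:closure} gives
\[
|S\triangle(F_T+F_T)|\le\eps N/2+D<\eps N,
\]
where we used $\eps\ge1/n$. This contradicts the assumption that $S$ is $\eps$-far.
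\end{proof}

\begin{remark}
A union bound over sumsets, or over a net of sumsets, cannot replace Lemma~\ref{lem:container}. Let $V$ be a hyperplane, let $x\notin V$, and let $B\subseteq V$ have more than $|V|/2$ elements. The sumset of $B\cup\{x\}$ is $V\cup(B+x)$. This gives at least $2^{N/2-2}$ sumsets, so for a small constant $\eps$ every $\eps$-net has $2^{\Omega(N)}$ members.
\end{remark}

\section{Upper Bound on Query Complexity}

We use the following correlation inequality \cite{Harris}.

\begin{lemma}[Harris's inequality]\label{lem:harris}
If $E_1,\dots,E_j$ are increasing events of a $p$-random subset of a finite set, then $\Pr[E_1\cap\dots\cap E_j]\ge\prod_i\Pr[E_i]$.
\end{lemma}

\upperBound*

\begin{proof}
Let $p=c\Lambda/(\eps n)$, where $c\ge1600$ is a sufficiently large absolute constant. If $p\ge1$, the tester queries every point. Otherwise $n\ge c$ and $\eps\ge1/n$, so the results of Section~\ref{sec:container} apply. Note also that $p\ge1/n$.

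The tester draws two independent $p$-random sets $R_1,R_2\subseteq G$. If $|R_1|+|R_2|>4pN$, which has probability $o(1)$, it accepts without making any query. Otherwise it queries $R_1\cup R_2$ and accepts exactly when some sumset agrees with $S$ there. It never rejects a sumset, and its number of queries is as claimed.

Let $S$ be $\eps$-far. By Proposition~\ref{prop:rep}, the set $Z=R_1\setminus S$ is representative with probability $1-o(1)$. Fix such an $R_1$. Say that a seed $X$ \emph{survives} if it is a seed of some $A$ for which $A+A$ agrees with $S$ on $R_1\cup R_2$. By Proposition~\ref{prop:seed}, it suffices to show that with probability $1-o(1)$ over $R_2$ no seed survives.

Fix a seed $X$ and put $C=C(X,Z)$. By \eqref{eq:contain}, we may assume that $X\subseteq C$. Let $U$ and $u$ be given by Lemma~\ref{lem:container}, and write $g=g_U$ and $w=w_U$. For $b\in C$ and $s\in U\cap S$, put
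\[
Z_b=((b+X)\cap U)\setminus S,\qquad \Gamma(s)=\{b\in C:s\in b+X\}.
\]
Let $E_s$ be the event that $s\in R_2$ and that $R_2$ meets $Z_b$ for every $b\in\Gamma(s)$.

If $E_s$ occurs, then $X$ does not survive. Indeed, suppose that $A$ witnesses its survival. Then $s\in A+A=A+X$, so $s\in b+X$ for some $b\in A$. By \eqref{eq:contain}, $b\in\Gamma(s)$. But then $b+X\subseteq A+A$ contains a zero that belongs to $R_2$, a contradiction.

Next we bound $\Pr[E_s]$ from below. If $b\in\Gamma(s)$, then $g(b)>0$, and so $|Z_b|=w(b)>0$ by part (c) of Lemma~\ref{lem:container}. For $x>0$ we have
\[
-\ln(1-e^{-x})=\ln\Bigl(1+\frac1{e^x-1}\Bigr)\le\frac1x.
\]
Together with Lemma~\ref{lem:harris}, this gives
\[
\Pr[E_s]\ge p\prod_{b\in\Gamma(s)}\bigl(1-e^{-pw(b)}\bigr)\ge p\,e^{-\lambda(s)},
\qquad\text{where }\lambda(s)=\sum_{b\in\Gamma(s)}\frac1{p\,w(b)}.
\]
By part (c) again,
\[
\sum_{s\in U\cap S}\lambda(s)=\sum_{\substack{b\in C\\ g(b)>0}}\frac{g(b)}{p\,w(b)}
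\le N\cdot\frac{8\Lambda u}{p\,\eps N}=\frac{8nu}{c}.
\]
So at least $u/2\ge N/(16n)$ points $s\in U\cap S$ have $\lambda(s)\le16n/c\le n/100$. For each of them, $\Pr[E_s]\ge N^{-0.02}/n$.

The event $E_s$ depends only on the intersection of $R_2$ with $W_s=\{s\}\cup\bigcup_{b\in\Gamma(s)}Z_b$. The only one in $W_s$ is $s$ itself. By part (b), each $W_s$ contains at most $8m^2/\eps$ zeros, and each zero belongs to $W_s$ for at most $8m^2/\eps$ values of $s$. Thus each $W_s$ meets at most $(8m^2/\eps)^2\le64n^{10}$ of the others. Among the points found above, we can therefore greedily choose at least $N/n^{12}$ whose sets $W_s$ are pairwise disjoint. Their events are independent, so
\[
\Pr[X\text{ survives}]\le\exp\bigl(-N^{0.98}/n^{13}\bigr).
\]
There are at most $(N+1)^{2D}\le\exp(2nN^{0.92})$ seeds. By a union bound, some seed survives with probability $o(1)$. All the $o(1)$ terms are uniform in $S$ and $\eps$, so for large enough $c$ the tester rejects with probability at least $2/3$.
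\end{proof}

\section{Lower Bounds on Query Complexity}

\subsection{A Family of Far Sets}\label{sec:far}

Let $d\ge1$, let $M$ be the least power of two with $M\ge1600d$, and assume that $d+\log_2M\le n/2$. Write
\[
G=H\times K\times Q,
\]
where $H$, $K$ and $Q$ are vector spaces over $\F_2$ with $|K|=2^d$ and $|Q|=M$. Put $V=H\times K\times\{0\}$ and $Q^*=Q\setminus\{0\}$. The \emph{cell} $(h,i)$ is the set $\{h\}\times K\times\{i\}$. The cells are the elements of the quotient group $G/K$, and there are $L=N/2^d$ of them.

Fix nonzero linear functionals $\ell_i:K\to\F_2$ for $i\in Q^*$. For $y\in\F_2^{H\times Q^*}$, define
\[
S_y=\{(h,\xi,i)\in G: i\in Q^*,\ \ell_i(\xi)=y_{h,i}\}.
\]
Each cell outside $V$ thus encodes one bit of $y$, and the membership of any one of its points determines that bit.

\begin{lemma}\label{lem:far}
With probability $1-o(1)$ over a uniformly random $y$, every set that agrees with $S_y$ outside $V$ is $\frac{2^{-d}}{6400d}$-far from being a sumset.
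\end{lemma}

\begin{proof}
Put $\delta=1/(400d)$, so that $V$ consists of $L/M\le\delta L/4$ cells. For $F\subseteq G$, let $\tau(F)$ be the number of cells outside $V$ that meet $F+F$. Call $F$ a \emph{fingerprint} if
\begin{enumerate}[(i)]
\item $|F|\le\delta L$ and $\tau(F)\ge L/2$, or
\item $|F|\le2\sqrt L$ and $\tau(F)\ge\delta L/4$.
\end{enumerate}
We show that every fingerprint makes many errors, and that every good approximation would contain a fingerprint.

Fix $F$, and choose one point of $F+F$ in each of the $\tau(F)$ cells. These points lie outside $S_y$ independently, each with probability $1/2$. By Hoeffding's inequality, the probability that fewer than $\tau(F)/4$ of them do so is at most $e^{-\tau(F)/8}$. The number of fingerprints of type (i) is at most
\[
(e2^d/\delta)^{\delta L}\le e^{9d\delta L}\le e^{L/32},
\]
and the number of type (ii) is at most $e^{2n\sqrt L}$. Since $L\ge2^{n/2}$ and $\delta\ge1/(200n)$,
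\[
e^{L/32-L/16}+e^{2n\sqrt L-\delta L/32}=o(1).
\]
So, with probability $1-o(1)$, for every fingerprint $F$ the set $F+F$ has at least $\delta L/16$ points outside $V\cup S_y$. Fix such a $y$.

Suppose that $S$ agrees with $S_y$ outside $V$ and that
\[
|S\triangle(A+A)|<\frac{2^{-d}N}{6400d}=\frac{\delta L}{16}.
\]
Then $A$ contains no fingerprint. Every cell outside $V$ meets $S$, so $\tau(A)\ge L-\delta L/4-\delta L/16\ge L/2$. Let $A_0\subseteq A$ consist of one point from each cell that meets $A$. Then $\tau(A_0)=\tau(A)$. Since $A_0$ is not a fingerprint, $|A_0|>\delta L$.

Let $\bar A$ be the image of $A_0$ in $G/K$. Build a set $\bar F\subseteq\bar A$ greedily, starting from one element and continuing while $|\bar F+\bar F|<|\bar A|/2$. For each $f\in\bar F$, at least half of the elements $a\in\bar A$ have $a+f\notin\bar F+\bar F$. Some $a\in\bar A$ therefore has $|(a+\bar F)\setminus(\bar F+\bar F)|\ge|\bar F|/2$, and we add it to $\bar F$. When $|\bar F|=t$, we have $|\bar F+\bar F|\ge t(t-1)/4$. The process thus stops with
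\[
|\bar F|\le\sqrt{2L}+2\le2\sqrt L
\qquad\text{and}\qquad
|\bar F+\bar F|\ge\delta L/2.
\]
At most $\delta L/4$ of these sums are cells of $V$. Hence the subset of $A_0$ corresponding to $\bar F$ is a fingerprint of type (ii), a contradiction.
\end{proof}

\subsection{Testers with One-Sided Error}

The next proposition shows that a few zeros certify nothing if they all avoid a subgroup of bounded index.

\begin{proposition}[Completion to a Sumset]\label{prop:complete}
Let $V$ be a subgroup of $G$ of index $M\ge2$. If $Z\subseteq G\setminus V$ and $|Z|\le N/(100M^3n)$, then $G\setminus Z$ is a sumset.
\end{proposition}

\begin{proof}
Choose $n$ independent uniform points in each coset of $V$ other than $V$. Call them $x_1,\dots,x_T$, where $T=(M-1)n$, and let $X=\{x_1,\dots,x_T\}$. Put $\theta=1/(100M)$, so that $T|Z|\le\theta|V|$. Each $x_j$ lies in any fixed union of at most $T$ translates of $Z$ with probability at most $\theta$. Exposing the points in order, and noting that $0\notin Z$, we get
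\begin{equation}\label{eq:avoid}
\Pr[(X+X)\cap Z=\emptyset]\ge(1-\theta)^{Mn}\ge0.99^n.
\end{equation}

Let $B=\{b\in V:(b+X)\cap Z=\emptyset\}$. Fix $s\notin V\cup Z$, and let $I$ be the set of the $n$ indices $j$ with $x_j\in s+V$. Form a graph on $\{1,\dots,T\}$ by joining $j$ and $j'$ when $s+x_j+x_{j'}\in Z$. If some $j\in I$ is isolated, then $s+x_j\in B$, and so $s\in B+X$.

Suppose that no $j\in I$ is isolated. In a maximum cut, every non-isolated vertex has a neighbor on the opposite side. Hence there is a set $J\subseteq I$ with $|J|\ge n/2$ in which every index has a neighbor outside $J$. For a fixed $J$, conditioning on the points with indices outside $J$ shows that this has probability at most $\theta^{|J|}$. A union bound over $s$ and $J$ gives
\[
\Pr[\text{some }s\notin V\cup Z\text{ lies outside }B+X]\le2^n\cdot2^n\cdot\theta^{n/2}\le0.4^n.
\]
Comparing with \eqref{eq:avoid}, we find an $X$ such that $X+X$ avoids $Z$ and $B+X=G\setminus(V\cup Z)$.

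Finally, $|V\setminus B|\le T|Z|<|V|/2$, so $B+B=V$. The sumset of $B\cup X$ is therefore $G\setminus Z$.
\end{proof}

\oneSided*

\begin{proof}
Take $d=1$ in Section~\ref{sec:far}, so that $M=2048$. By Lemma~\ref{lem:far}, for large $n$ there is a $y$ such that $S=V\cup S_y$ is $\frac1{12800}$-far from being a sumset. Consider any execution of the tester on $S$ that makes at most $N/(100M^3n)$ queries, and let $Z$ be the set of zeros it sees. By Proposition~\ref{prop:complete}, the set $G\setminus Z$ is a sumset. It agrees with all the answers, so the execution must accept. A tester that rejects $S$ with positive probability therefore makes more than $N/(100M^3n)$ queries.
\end{proof}

\subsection{Testers with Two-Sided Error}

\twoSided*

\begin{proof}
Take $d=20k$ in Section~\ref{sec:far}. Then $M<64000k\le2^{10k}/5$, so $|H|\ge2^{n-30k}\ge2^{0.7n}$. Also $2^{-d}/(6400d)\ge2^{-30k}\ge\eps$.

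Choose the functionals $\ell_i$ so that any $k$ of them are linearly independent. This can be done one functional at a time, because the number of sums of fewer than $k$ earlier functionals is at most $(eM/k)^k<2^{18k}<2^d$. Define the fixed set
\[
V_0=V\setminus\{(0,\xi,0):\ell_i(\xi)=1\text{ for all }i\in Q^*\}.
\]

\emph{The two distributions.} Let $S_{\rm no}=V_0\cup S_y$, where $y$ is uniform. By Lemma~\ref{lem:far}, this set is $\eps$-far from being a sumset with probability $1-o(1)$.

For the other distribution, choose independent uniform elements $z_i\in H$ for $i\in Q^*$, and $\beta_h\in K$ for $h\in H$. Put
\[
B=\{(h,\beta_h,0):h\in H\},\qquad X=\{(z_i,\xi,i):i\in Q^*,\ \ell_i(\xi)=0\}.
\]
Then $B+X=S_{y'}$, where
\begin{equation}\label{eq:bits}
y'_{h,i}=\ell_i(\beta_{h+z_i}).
\end{equation}
Let $S_{\rm yes}=V_0\cup S_{y'}\cup((X+X)\setminus V)$. The set $(X+X)\setminus V$ lies in the cells $(z_i+z_j,i+j)$ with $i\ne j$, which we call \emph{special}.

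We check that $S_{\rm yes}$ is the sumset of $B\cup X$ with probability $1-o(1)$. The two sets always agree outside $V$. They also agree on the cell $(0,0)$, where both are the union of the kernels of the $\ell_i$. For $h\ne0$, the space $H$ splits into $|H|/2$ disjoint pairs with sum $h$. These pairs contribute independent uniform points of the cell $(h,0)$ to $B+B$. So $B+B$ covers all the other cells of $V$, except with probability at most $N\exp(-2^{-d-1}|H|)=o(1)$.

\emph{Indistinguishability.} Consider a deterministic decision tree of depth at most $q$, and a leaf that $S_{\rm no}$ reaches with positive probability. The answers on the path to this leaf agree with $V_0$ inside $V$. Outside $V$, they prescribe one bit in each of $t\le q$ distinct cells $(h_1,i_1),\dots,(h_t,i_t)$. Thus $S_{\rm no}$ reaches the leaf with probability exactly $2^{-t}$.

Call $z=(z_i)_{i\in Q^*}$ \emph{good} for the leaf if none of these cells is special and no $k+1$ of them have the same value of $h_a+z_{i_a}$. A given cell is special with probability at most $M/|H|$. Two distinct cells with the same second coordinate never have the same value of $h_a+z_{i_a}$. Any $k+1$ cells with distinct second coordinates have a common value with probability $|H|^{-k}$. Hence $z$ is good with probability at least $1-\eta$, where
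\[
\eta=\frac{qM}{|H|}+\frac{q^{k+1}}{|H|^k}.
\]

Fix a good $z$. By \eqref{eq:bits}, the $t$ prescribed bits involve at most $k$ distinct functionals of each $\beta_h$. Those functionals are linearly independent, so the $t$ bits of $y'$ are independent and uniform. As none of the cells is special, $S_{\rm yes}$ reaches the leaf with conditional probability $2^{-t}$. Summing over the rejecting leaves gives
\[
\Pr[\text{reject }S_{\rm yes}]\ge(1-\eta)\Pr[\text{reject }S_{\rm no}].
\]
By averaging, the same inequality holds for randomized algorithms.

An $\eps$-tester rejects $S_{\rm yes}$ with probability at most $1/3+o(1)$, and $S_{\rm no}$ with probability at least $2/3-o(1)$. For large $n$ this forces $\eta\ge2/5$, so one of the two terms of $\eta$ is at least $1/5$. Therefore
\[
q\ge\min\left\{\frac{|H|}{5M},\ \frac12|H|^{k/(k+1)}\right\}\ge2^{\frac{k}{k+1}n-40k}.\qedhere
\]
\end{proof}

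\end{document}
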